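\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Jacobian surfaces]{A direct computation of the extremal numbers of points on Jacobian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Aubry, Haloui and Lachaud for the largest and the smallest number of points on the Jacobian of a curve of genus $2$ over a finite field. The necessary polarizations are written down as $2\times2$ matrices. Neither the classification of isogeny classes containing a Jacobian nor Serre's results in genus $2$ are assumed.
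\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to compute, by a direct method, the numbers
$$J_q(2)=\max_C\card{J_C(\FF_q)}\quad\text{and}\quad j_q(2)=\min_C\card{J_C(\FF_q)}.$$
Here $C$ is a smooth, projective, absolutely irreducible curve of genus $2$ over $\FF_q$, and $J_C$ is its Jacobian. With $m=[2q^{1/2}]$, one has
$$J_q(2)=(q+1+m)^2\quad\text{and}\quad j_q(2)=(q+1-m)^2,$$
unless $q=4$, $q=9$, or $q$ is special in the sense of J.-P. Serre. The values for all $q$ were found by Y.~Aubry, S.~Haloui and G.~Lachaud \cite{AHL}, following \cite{Haloui}. They are restated in Theorems \ref{Jq2} and \ref{jq2}.

The difficulty is to decide which of a few Weil polynomials come from curves. In \cite{AHL} the answer is quoted from Serre's determination of the maximal number of points in genus $2$ \cite{Serre}, from the description of the Weil polynomials of abelian surfaces \cite{Ruck,MN}, and from the classification of E.~Howe, E.~Nart and C.~Ritzenthaler \cite{HNR}. We assume none of these results, and none of those of \cite{AHL}. We rely on the general facts listed in \S\ref{tools}, on the value of Hermite's constant in dimension $4$, and, to name the exception $q=7^3$, on the same classical Diophantine results as \cite{AHL}.

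Two observations shorten the argument. First, the Weil polynomials to be realized are either squares, or have a real Weil polynomial of discriminant $4$, $5$ or $8$. These are the discriminants of the unimodular matrices
$$U=\begin{pmatrix}k&1\\1&0\end{pmatrix},\qquad k=0,1,2.$$
The matrices $\pm1$, $\pm U$ realize all four sign patterns, so one of them defines a principal polarization. This treats the split case and the two simple cases at once, with no gluing of elliptic curves and no class field theory. Second, let $E$ be an ordinary elliptic curve with $\End E=\ZZ[F]$, where $F$ is the Frobenius and $V=q/F$. If $q$ is odd and $E$ has no automorphisms but $\pm1$, the single matrix
$$\begin{pmatrix}2&F\\V&(q+1)/2\end{pmatrix}$$
makes $E^2$ a Jacobian, whatever the discriminant or the class number. Variants of this matrix give the other squares.

Several ingredients are borrowed. The use of Hermitian forms in this question is due to T.~Hayashida and M.~Nishi \cite{HN} and to Serre \cite{Serre}, and bounding their minimum by the geometry of numbers is standard. Adjusting a polarization by a unit of norm $-1$ is a classical device of complex multiplication. Lemma \ref{matrix} is a matrix form of gluing along the $2$-torsion \cite{Serre,Kani}. For square $q$ in characteristics $2$ and $3$ we use the construction of L.~Moret-Bailly \cite{MB}, and claim no novelty. Lemma \ref{split} combines Serre's ``resultant $1$'' argument with its supersingular variant \cite{HL,MV}. The tabulation of small defects follows \cite{Serre,AHL}.

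Section \ref{abvar} contains the general inequality for abelian varieties and the results that we quote. Section \ref{jac} gives three constructions of Jacobians (\S\ref{constr}) and two obstructions (\S\ref{obstr}). The values of $J_q(2)$ and $j_q(2)$ are read off in Section \ref{surf}. The other estimates of \cite{AHL}, in arbitrary dimension, are not discussed here.

\section{Abelian varieties}
\label{abvar}

\subsection{Upper and lower bounds}

Let $q=p^n$ with $p$ prime, and put
$$m=[2q^{1/2}],\qquad\theta=2q^{1/2}-m,\qquad b=q+1+m,\qquad b'=q+1-m.$$
Note that $m\geq2$ and $b'\geq1$. An abelian variety $A/\FF_q$ of dimension $g$ is \emph{of type} $[x_1,\dots,x_g]$ if its Frobenius $F$ has characteristic polynomial $\prod(t^2+x_it+q)$. The $x_i$ are real, $\card{x_i}\leq2q^{1/2}$, and $\card{A(\FF_q)}=\prod(q+1+x_i)$. With $V=q/F$, the endomorphism $F+V$ is semisimple, with eigenvalues $-x_i$. The variety $A$ is ordinary if and only if $p\nmid x_1\cdots x_g$. The type of a curve is that of its Jacobian.

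The next inequality is in \cite{AHL}, where a remark points out the approach below for the lower bound. It gives the upper bound as well.

\begin{proposition}
\label{bounds}
We have $b'^{\,g}\leq\card{A(\FF_q)}\leq b^g$.
\end{proposition}

\begin{proof}
The geometric mean $G$ of $g$ non-negative numbers satisfies $G(u_i)+G(v_i)\leq G(u_i+v_i)$, by H\"older's inequality. For either sign, the numbers $m+1\pm x_i$ are positive and their product is an integer, so $G(m+1\pm x_i)\geq1$. Hence
$$(q-m)+1\leq G(q+1+x_i)\quad\text{and}\quad G(q+1+x_i)+1\leq q+m+2.\qedhere$$
\end{proof}

\subsection{Standard results}
\label{tools}

\textbf{(A)} \emph{Weil's theorem} \cite[Th.~3.1]{GGR}. A principally polarized abelian surface over $\FF_q$ is exactly one of the following: the Jacobian of a curve over $\FF_q$, a polarized product of two elliptic curves over $\FF_q$, or the restriction of scalars of an elliptic curve over $\FF_{q^2}$. In the last two cases it is a polarized product over $\Fbar$, and in the last case $x_1+x_2=0$.

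\smallskip
\textbf{(B)} \emph{Deligne modules} \cite{Deligne}, \cite[Prop.~4.5 and 4.9]{Howe}. Ordinary abelian varieties over $\FF_q$ are equivalent to free $\ZZ$-modules $T$ of finite rank with endomorphisms $F,V$ such that $FV=q$ and $F$ is semisimple, with characteristic polynomial $\prod(t^2+x_it+q)$, where $-2q^{1/2}<x_i<2q^{1/2}$ and $p\nmid\prod x_i$. The equivalence preserves the type. Principal polarizations correspond to the unimodular alternating forms $e$ on $T$ such that $e(Fv,w)=e(v,Vw)$ and such that the quadratic form
$$Q(v)=e(v,Fv)$$
is definite of sign $\varepsilon(x_i)$ on each eigenspace $\ker(F+V+x_i)\subset T\otimes\RR$. Once the equivalence is fixed, the sign $\varepsilon(x_i)$ depends only on $x_i$. It records which root of $t^2+x_it+q$ belongs to Howe's CM type, and we shall not need its value.

\smallskip
\textbf{(C)} \emph{Polarizations} \cite[\S21, \S23]{Mumford}. Let $\beta\colon E'\to E$ be an isogeny of elliptic curves, with dual $\hat\beta$, and let $a,a'$ be positive integers with $aa'>\deg\beta$. The matrix
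$\left(\begin{smallmatrix}a&\beta\\\hat\beta&a'\end{smallmatrix}\right)$,
composed with the product polarization, is a polarization of $E\times E'$ of degree $(aa'-\deg\beta)^2$. A polarization descends to the quotient by any subgroup scheme of prime order of its kernel. (The descended polarization is unique, so it is defined over any field of definition of the data.)

\smallskip
\textbf{(D)} \emph{Elliptic curves} \cite[Th.~4.1 and 4.2]{Waterhouse}. If $x\in\ZZ$, $x^2<4q$ and $p\nmid x$, there is an elliptic curve of type $[x]$ whose endomorphism ring over $\Fbar$ is $\ZZ[F]$. If $q$ is a square, there is one of type $[m]$; its endomorphisms are all defined over $\FF_q$ and form a ring of rank $4$.

\smallskip
\textbf{(E)} \emph{Slopes} \cite{Manin}. The Newton polygon of an abelian variety is symmetric, with integral vertices. So in dimension $2$, the eigenvalues of $F$ have $p$-adic valuation $0$, $n/2$ or $n$.

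\begin{lemma}
\label{slopes}
Assume that $q$ is not a square. If a nonzero integer $x$ divisible by $p$ occurs in the type of an abelian surface, then $p\leq3$ and $x^2=pq$. If moreover $x=m$, then $q\leq3$.
\end{lemma}

\begin{proof}
Neither root of $t^2+xt+q$ is a $p$-adic unit, so both have valuation $n/2$. Since $n$ is odd, $x^2=pqy^2$ with $y\in\ZZ$, and $x^2\leq4q$ gives the first claim. If $x=m$, then $(2-p^{1/2})q^{1/2}=\theta<1$, which fails for $p=2$, $q\geq8$ and for $p=3$, $q\geq27$.
\end{proof}

\section{Jacobians}
\label{jac}

From now on, a \emph{curve} is a curve of genus $2$ over $\FF_q$.

\subsection{Constructions}
\label{constr}

\begin{proposition}
\label{unit}
Let $x_1,x_2\in[-2q^{1/2},2q^{1/2}]$ be the roots of a monic quadratic polynomial in $\ZZ[t]$ of discriminant $k^2+4$, with $k\in\{0,1,2\}$. If $p\nmid x_1x_2$ and $x_1+x_2\neq0$, there is a curve of type $[x_1,x_2]$.
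\end{proposition}

\begin{proof}
Since $p\nmid x_1x_2$, we have $\card{x_i}\neq2q^{1/2}$. Let $U=\left(\begin{smallmatrix}k&1\\1&0\end{smallmatrix}\right)$. The integers $x_1+x_2$ and $k$ have the same parity, and the integral symmetric matrix $X=U+\frac12(x_1+x_2-k)$ has eigenvalues $x_1,x_2$. On $T=\ZZ^2\oplus\ZZ^2$, define by blocks
$$
F=\begin{pmatrix}0&-q\\1&-X\end{pmatrix},\qquad
V=\begin{pmatrix}-X&q\\-1&0\end{pmatrix},\qquad
e=\begin{pmatrix}0&B\\-B&0\end{pmatrix},\qquad B\in\{\pm1,\pm U\}.
$$
Then $FV=q$, and $F+V$ acts as $-X$ on each summand. The characteristic polynomial of $F$ is $\prod(t^2+x_it+q)$, which has distinct roots. The form $e$ is alternating and unimodular, and $BX=XB$ gives $F^{\mathsf T}e=eV$.

Let $u_i\in\RR^2$ be a unit vector with $Xu_i=x_iu_i$, and write $Bu_i=\lambda_iu_i$. Then
$$Q(\xi u_i,\eta u_i)=\lambda_i(\xi^2-x_i\xi\eta+q\eta^2),$$
so $Q$ is definite on $\ker(F+V+x_i)$, with the sign of $\lambda_i$. As $\det U=-1$, the four choices of $B$ give all four pairs of signs. By (B), one of them yields a principally polarized surface of type $[x_1,x_2]$.

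This surface is not a restriction of scalars, since $x_1+x_2\neq0$. If it were a product over $\FF_q$, then $F+V$ would be diagonal in some basis of $T$. The $x_i$ would be integers, hence $x_1-x_2=\pm2$, and $F+V$ would be scalar modulo $2$. But $X$ has an off-diagonal entry equal to $1$. By (A), the surface is a Jacobian.
\end{proof}

We turn to the types $[x,x]$.

\begin{lemma}
\label{matrix}
Let $\beta\colon E'\to E$ be an isogeny of odd degree between elliptic curves over $\FF_q$. Assume that, over $\Fbar$, it is not the sum of an isomorphism and twice a homomorphism. Then $E\times E'$ is a Jacobian.
\end{lemma}

\begin{proof}
By (C), the matrix
$$M=\begin{pmatrix}2&\beta\\\hat\beta&(1+\deg\beta)/2\end{pmatrix}$$
defines a principal polarization. If this is not a Jacobian, then by (A) there is, over $\Fbar$, an isomorphism
$P=\left(\begin{smallmatrix}f_1&g_1\\f_2&g_2\end{smallmatrix}\right)\colon E\times E'\to E_1\times E_2$
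with $M=P^\dagger P$, where $P^\dagger$ is the dual transpose. Thus
$$\deg f_1+\deg f_2=2,\qquad\beta=\hat f_1g_1+\hat f_2g_2.$$
Since $(f_1,f_2)$ is an embedding of $E$, the degrees are not $0$ and $2$. So $f_1$ and $f_2$ are isomorphisms, and we may take $f_1=f_2=1$. As $P$ is invertible, $g_1-g_2$ is an isomorphism. But $\beta=(g_1-g_2)+2g_2$, contrary to the hypothesis.
\end{proof}

\begin{proposition}
\label{ordinary}
If $x\in\ZZ$, $p\nmid x$ and $4q-x^2\geq8$, there is a curve of type $[x,x]$.
\end{proposition}

\begin{proof}
Take $E$ of type $[x]$ as in (D). Every element of $\ZZ[F]\smallsetminus\ZZ$ has degree at least $(4q-x^2)/4$.

--- If $q$ is odd, apply Lemma \ref{matrix} with $\beta=F$. The only automorphisms of $E$ are $\pm1$, and $F\mp1\notin2\ZZ[F]$.

--- If $q$ is even, then $x$ is odd, so $4q-x^2>8$ and $4\mid q$. Let $\sigma\colon E\to E'=E^{(2)}$ be the Frobenius isogeny of degree $2$. Since $F+2$ is inseparable, $F+2=\beta\sigma$, and $\deg\beta=(q-2x+4)/2$ is odd. No element of $\ZZ[F]$ has degree $2$, so $E'$ is not isomorphic to $E$ over $\Fbar$. Lemma \ref{matrix} applies again.
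\end{proof}

\begin{proposition}
\label{supersingular}
If $q$ is a square other than $4$ and $9$, there is a curve of type $[m,m]$.
\end{proposition}

\begin{proof}
--- If $p\geq5$, take $E$ of type $[m]$ as in (D). The ring $\End E/2\End E$ has $16$ elements and acts faithfully on $E[2]$, so it is $M_2(\FF_2)$. Six of its classes therefore consist of isogenies of odd degree. At most three contain an automorphism, since $E$ has at most six automorphisms and $-1\equiv1$. Apply Lemma \ref{matrix} with $\beta$ in another of the six classes.

--- If $p=2$ or $3$, let $E/\FF_p$ be $y^2+y=x^3$ or $y^2=x^3-x$ respectively. It is the only supersingular curve over $\Fbar$. Its Frobenius $\sigma$ satisfies $\sigma^2=-p$, so all its endomorphisms are defined over $\FF_{p^2}$. Put $\beta=\sigma$ if $p=2$, and $\beta=(1+i)\sigma$ if $p=3$, where $i$ is an automorphism of order $4$. Then $\deg\beta=p^2-p$, and
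$\left(\begin{smallmatrix}p&\beta\\\hat\beta&p\end{smallmatrix}\right)$
defines a polarization of $E^2$ of degree $p^2$. Its entries are inseparable, so its kernel contains $\ker\sigma\times\ker\sigma\cong\alpha_p^2$.

The subgroups of order $p$ of $\alpha_p^2$ correspond to the lines in its tangent space. Since $q>p^2$, we can choose such a subgroup $H$ defined over $\FF_q$ but not over $\FF_{p^2}$. By (C), $E^2/H$ is principally polarized over $\FF_q$. If it were a product over $\Fbar$, it would be isomorphic to $E^2$. Then $H$ would be the kernel of an endomorphism of $E^2$, hence defined over $\FF_{p^2}$. So $E^2/H$ is the Jacobian of a curve. Its Frobenius is $\pm q^{1/2}$, and the curve or its quadratic twist has type $[m,m]$.
\end{proof}

\subsection{Obstructions}
\label{obstr}

\begin{lemma}
\label{hermite}
If $x\in\ZZ$, $p\nmid x$ and $0<4q-x^2\leq7$, there is no curve of type $[x,x]$.
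\end{lemma}

\begin{proof}
Let $(T,e)$ correspond by (B) to a principally polarized surface of this type, and put $D=4q-x^2$. Here $F+V=-x$, so $Q$ is definite on $T$. Changing the sign of $e$ if necessary, we take $Q$ positive. The bilinear form
$$Q(v+w)-Q(v)-Q(w)=e(v,(F-V)w)$$
has determinant $\det(F-V)=D^2$. Hermite's constant in dimension $4$ is $\sqrt2$ \cite{KZ}: a positive definite lattice of rank $4$ and determinant $\Delta$ has a nonzero vector of squared length at most $\sqrt2\,\Delta^{1/4}$. So some $v\neq0$ satisfies $2Q(v)\leq(2D)^{1/2}<4$, that is, $e(v,Fv)=1$.

The lattice $T_1=\ZZ v+\ZZ Fv$ is stable under $F$ and $V$, and $e$ is unimodular on it. Hence $T=T_1\oplus T_1^\perp$ as a Deligne module, and the surface is a polarized product.
\end{proof}

\begin{lemma}
\label{split}
There is no curve of type $[x,x-1]$ with $x\in\ZZ$, none of type $[4,1]$ over $\FF_4$, and none of type $[6,4]$ over $\FF_9$.
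\end{lemma}

\begin{proof}
Let $J$ be a Jacobian of type $[x_1,x_2]$, where $x_1\neq x_2$ are integers. The image $E$ of $F+V+x_1$ is an elliptic curve of type $[x_2]$. Let $\iota\colon E\to J$ be the inclusion and $\iota^\dagger\colon J\to E$ its dual. Since $\iota$ is an embedding, the kernel of $\iota^\dagger$ is an elliptic curve $E'$, of type $[x_1]$. Moreover $\iota^\dagger\iota$ is a positive integer $\nu$, and $\nu\geq2$, for otherwise $J$ is the polarized product $E\times E'$.

An endomorphism of $J$ that vanishes on $E'$ factors through $\iota^\dagger$, and therefore kills $E[\nu]$. Taking $F+V+x_1$, we get $\nu\mid x_1-x_2$, which excludes $[x,x-1]$. In the two other cases $x_1=2q^{1/2}$, and we may also take $F+q^{1/2}$. Its degree on $E$ is $q^{1/2}(x_1-x_2)=6$, which is not divisible by $\nu^2$.
\end{proof}

\section{Jacobian surfaces}
\label{surf}

Write the type of a curve $C$ as $[m-y_1,m-y_2]$, and consider the integers $s=y_1+y_2$ and $c=y_1y_2$. The quadratic twist $C'$ has the opposite type, so
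$$h=\card{J_C(\FF_q)}=b^2-sb+c,\qquad h'=\card{J_{C'}(\FF_q)}=b'^2+sb'+c.$$
Every curve is a twist, hence $J_q(2)=\max h$ and $j_q(2)=\min h'$. Since $C$ is a double cover of the line, we have $\card{C(\FF_q)}=q+1+2m-s\leq2(q+1)$, that is,
\begin{equation}
\label{hyper}
s\geq2m-q-1.
\end{equation}
From $y_i\geq-\theta>-1$ we get $s>-2$ and $(1+y_1)(1+y_2)\geq1$. So $-s\leq c\leq s^2/4$, and $s\geq0$. The pair $(s,c)=(1,0)$ is excluded by Lemma \ref{split}. The other pairs with $s\leq2$ are in Table \ref{types}, where $\varphi=(\sqrt5-1)/2$. The conditions in the third column express $y_i\geq-\theta$.

\begin{table}[htbp]
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|l|l|}
\hline
(s,c)&\text{Type}&\text{Requires}&h&h'\\
\hline\hline
(0,0)&[m,m]&&b^2&b'^2\\
\hline
(1,-1)&[m+\varphi,\ m-1-\varphi]&\theta\geq\varphi&b^2-b-1&b'^2+b'-1\\
\hline
(2,1)&[m-1,m-1]&&(b-1)^2&(b'+1)^2\\
(2,0)&[m,m-2]&&(b-1)^2-1&(b'+1)^2-1\\
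(2,-1)&[m-1+\sqrt2,\ m-1-\sqrt2]&\theta\geq\sqrt2-1&(b-1)^2-2&(b'+1)^2-2\\
(2,-2)&[m-1+\sqrt3,\ m-1-\sqrt3]&\theta\geq\sqrt3-1&(b-1)^2-3&(b'+1)^2-3\\
\hline
\end{array}
$$
\caption{Possible types of curves with $s\leq2$.}
\label{types}
\end{table}

If $s\geq3$, the arithmetic-geometric inequality and $(y_1+\theta)(y_2+\theta)\geq0$ give
\begin{equation}
\label{large}
h\leq(b-\tfrac32)^2<(b-1)^2-1,\qquad h'\geq b'^2+3b'-\theta(3+\theta).
\end{equation}

\begin{lemma}
\label{small}
Over $\FF_9$, the only type of a curve with $s\leq2$ is $[5,5]$. Over $\FF_4$, the only pair $(s,c)$ of a curve with $s\leq3$ is $(3,1)$. Both occur.
\end{lemma}

\begin{proof}
In both cases $\theta=0$, so $c\geq0$. If $q=9$, then $s\geq2$ by \eqref{hyper}. The type $[6,4]$ is excluded by Lemma \ref{split}, and $[5,5]$ occurs by Proposition \ref{ordinary}. If $q=4$, then $s\geq3$ by \eqref{hyper}. For $s=3$, the values $c=0$ and $c=2$ give $[4,1]$ and $[3,2]$, which are excluded by Lemma \ref{split}. The value $c=1$ gives the roots of $t^2-5t+5$, and this type occurs by Proposition \ref{unit}.
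\end{proof}

Following Serre, a non-square $q$ is \emph{special} if $p\mid m$, or if $q$ is of the form $x^2+1$, $x^2+x+1$ or $x^2+x+2$ with $x\in\ZZ$. These forms say that $4q$ exceeds a square by $4$, $3$ or $7$. Put $D=4q-m^2$, a positive integer congruent to $0$ or $3$ modulo $4$. Then $q$ is special if and only if $p\mid m$ or $D\leq7$.

For $x\geq1$ and $n\geq3$, the equation $x^2+1=y^n$ has no solution in integers \cite{Lebesgue}, and $x^2+x+1=y^n$ has only $18^2+18+1=7^3$ \cite{Nagell,Ljunggren}. Also, $x^2+x+2$ is even, and $p\mid m$ for $q=2,3$. So a special $q$ with $p\nmid m$ satisfies one of
\begin{equation}
\label{list}
q=p\geq5,\ D\leq4;\qquad\quad q=7^3,\ m=37,\ D=3;\qquad\quad p=2,\ q\geq8,\ D=7.
\end{equation}
In the first case, $0<m-2<m<p$.

\begin{lemma}
\label{special}
Assume that $q$ is special.
\begin{enumerate}
\item\label{S1} No curve has type $[m,m]$.
\item\label{S2} The pair $(1,-1)$ occurs if $\theta\geq\varphi$, and the pair $(2,-1)$ occurs if $\sqrt2-1\leq\theta<\varphi$.
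\item\label{S3} If $\theta<\varphi$, the type $[m-1,m-1]$ occurs if and only if $p\neq2$ or $p\mid m$.
\item\label{S4} The type $[m,m-2]$ occurs if $p\nmid m$ and $q\neq7^3$. It does not occur if $q=7^3$, or if $p\mid m$ and $q>3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{S1} Use Lemma \ref{hermite} if $p\nmid m$, Lemma \ref{slopes} if $p\mid m$ and $q>3$, and \eqref{hyper} if $q\leq3$.

\eqref{S2} By Proposition \ref{unit}, it suffices to see that $p$ does not divide $x_1x_2$, which is $m^2-m-1$ or $m^2-2m-1$ respectively. This is clear if $p\mid m$. Otherwise, $\sqrt2-1\leq\theta<D/(2m)$ and \eqref{list} leave only two values of $q$. For $q=8$ we have $\theta>\varphi$ and $x_1x_2=19$. For $q=5$ we have $\theta<\varphi$ and $x_1x_2=7$.

\eqref{S3} Here $q\neq2$, so $m\geq3$ and $4q-(m-1)^2=D+2m-1\geq8$. If $p\mid m$, or if $p\neq2$ (by \eqref{list}), then $p\nmid m-1$ and Proposition \ref{ordinary} applies. If $p=2$ and $m$ is odd, a curve of this type would give $(m-1)^2=2q$, by Lemma \ref{slopes}. Together with $m^2+7=4q$, this forces $m=5$ and $q=8$, for which $\theta>\varphi$.

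\eqref{S4} If $p\nmid m$ and $q\neq7^3$, then $p\nmid m(m-2)$ by \eqref{list}, and Proposition \ref{unit} applies. The other cases are excluded by Lemma \ref{slopes}, with $x=35$ or $x=m$.
\end{proof}

\begin{theorem}
\label{Jq2}
Let $b=q+1+m$.
\begin{enumerate}
\item[(a)] If $q$ is a square, then $J_q(2)=b^2$, except that $J_4(2)=55$ and $J_9(2)=225$.
\item[(b)] If $q$ is neither a square nor special, then $J_q(2)=b^2$. If $q$ is special, then
$$
J_q(2)=\begin{cases}
b^2-b-1&\text{if }\theta\geq\varphi,\\
(b-1)^2&\text{if }\theta<\varphi,\text{ and }p\neq2\text{ or }p\mid m,\\
b(b-2)&\text{otherwise.}
\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{proof}
If $q$ is not special and $q\neq4,9$, there is a curve of type $[m,m]$, by Proposition \ref{ordinary} or \ref{supersingular}. It attains the upper bound of Proposition \ref{bounds}.

--- If $q=9$, Lemma \ref{small} and \eqref{large} give $(b-1)^2=225$. If $q=4$, then $b=9$. The pair $(3,1)$ gives $h=55$, while $s\geq4$ gives $h\leq(b-2)^2=49$.

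--- Let $q$ be special. The column $h$ of Table \ref{types} is decreasing, and by \eqref{large} a curve with $s\geq3$ comes below its fourth row. By Lemma \ref{special}, the first row that occurs is $(1,-1)$, $(2,1)$ or $(2,0)$ in the three respective cases.
\end{proof}

\begin{theorem}
\label{jq2}
Let $b'=q+1-m$.
\begin{enumerate}
\item[(a)] If $q$ is a square, then $j_q(2)=b'^2$, except that $j_4(2)=5$ and $j_9(2)=25$.
\item[(b)] If $q$ is neither a square nor special, then $j_q(2)=b'^2$. If $q$ is special, then
$$
j_q(2)=\begin{cases}
b'^2+b'-1&\text{if }\theta\geq\varphi,\\
(b'+1)^2-2&\text{if }\sqrt2-1\leq\theta<\varphi,\\
b'(b'+2)&\text{if }\theta<\sqrt2-1,\ p\nmid m\text{ and }q\neq7^3,\\
(b'+1)^2&\text{otherwise.}
\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{proof}
If $q$ is not special and $q\neq4,9$, the twist of the curve of type $[m,m]$ attains the lower bound of Proposition \ref{bounds}.

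--- If $q=9$, then $b'=4$. The type $[5,5]$ gives $h'=25$, while $s\geq3$ gives $h'\geq28$ by \eqref{large}. If $q=4$, then $b'=1$. The pair $(3,1)$ gives $h'=5$, while $s\geq4$ gives $h'=1+s+c\geq5$. Lemma \ref{small} settles both cases.

--- Let $q$ be special. By Lemma \ref{special}\eqref{S1}, the first row of Table \ref{types} does not occur. The others give nondecreasing values of $h'$ in the order
$$(1,-1),\quad(2,-2),\quad(2,-1),\quad(2,0),\quad(2,1).$$
The pair $(2,-2)$ requires $\theta>\varphi$, and $\theta<\sqrt2-1$ implies $q>5$. So by Lemma \ref{special}, the first pair that occurs is $(1,-1)$, $(2,-1)$, $(2,0)$ or $(2,1)$ in the four respective cases.

It remains to check that a curve with $s\geq3$ does no better. The number $\theta(3+\theta)$ is always less than $4$. It is less than $3$ if $\theta<\varphi$, and less than $2$ if $\theta<\sqrt2-1$. Since $h'$ is an integer, \eqref{large} gives
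$$
\begin{array}{ll}
h'\geq b'^2+3b'-3\geq b'^2+b'-1&\text{in all cases},\\
h'\geq b'^2+3b'-2\geq(b'+1)^2-2&\text{if }\theta<\varphi,\\
h'\geq b'^2+3b'-1\geq(b'+1)^2&\text{if }\theta<\sqrt2-1.
\end{array}
$$
The first two lines use $b'\geq1$. The last uses $b'\geq2$, which holds because $q>5$.
\end{proof}

\end{document}
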